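\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}

\title[Unirationality of moduli spaces of Prym curves]
{Unirationality of the moduli spaces of tetragonal Prym curves and of Prym curves of genus eight}
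\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cR_g$ be the moduli space of smooth curves of genus $g$ together with a line bundle of order two, and let $\cR^1_{g,k}\subset\cR_g$ be the locus where the curve carries a pencil of degree $k$. We prove that the tetragonal locus $\cR^1_{g,4}$ is unirational for every $g\ge 5$. We also prove that $\cR_8=\cR^1_{8,5}$, which was known to be uniruled, is unirational. In both cases a nodal model of the general curve is written as the determinant of a symmetric matrix that depends rationally on free parameters.
\end{abstract}

\maketitle

\section{An overview, conventions and background material}

For integers $g\ge 2$ and $k\ge 2$, let $\cM^1_{g,k}\subset\cM_g$ be the locus of smooth curves possessing a $g^1_k$. A \emph{Prym curve} is a pair $(C,\eta)$, where $C$ is a smooth curve and $\eta$ is a non-trivial line bundle with $\eta^{2}\cong\cO_C$. Equivalently, it is a connected \'etale double cover of $C$. The moduli space $\cR_g$ of Prym curves of genus $g$ is irreducible and finite over $\cM_g$. We write $\cR^1_{g,k}\subset\cR_g$ for the inverse image of $\cM^1_{g,k}$.

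The problem of deciding which of these spaces are unirational has a long history, since Prym curves are the main source of explicit families of principally polarized abelian varieties other than Jacobians. The earlier results closest to ours are the following.

\begin{thm}\label{known}
\begin{enumerate}
\item[(1)] $\cM^1_{g,k}$ is unirational for $k\le 5$; cf.\ \cite{AC}.
\item[(2)] $\cR^1_{g,3}$ is unirational, since the construction of Recillas \cite{Re} produces the general trigonal Prym curve from a four-sheeted cover of $\PP^1$ of genus $g-1$.
\item[(3)] $\cR_g$ is unirational for $g\le 7$; cf.\ \cite{ILS} for $g=5$, \cite{Do2,MM,Ve} for $g=6$ and \cite{FV2} for $g=7$.
\item[(4)] $\cR_8$ and $\cR_9$ are uniruled \cite{FV2,FV3}, whereas $\cR_g$ is of general type for large $g$ \cite{FL}.
\end{enumerate}
\end{thm}

Thus the first case left undecided is $g=8$ if one fixes the genus, and $k=4$ if one fixes the gonality. Tetragonal Prym curves are the ones to which Donagi's tetragonal construction \cite{Do1} applies. They fill up $\cR_g$ for $g\le 6$ and form a locus of dimension $2g+3$ for $g\ge 7$, and we know of no parametrization of this locus in general. We settle both cases.

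\begin{mainthm}
\begin{enumerate}
\item[(i)] $\cR^1_{g,4}$ is unirational for every $g\ge 5$.
\item[(ii)] $\cR_8$ is unirational.
\end{enumerate}
\end{mainthm}

The correspondence between square roots of line bundles and symmetric determinants goes back to Dixon \cite{Di}; see also \cite{Ca,Be}. The idea of parametrizing Prym curves by quadric bundles with a nodal discriminant was used in low genus by Verra \cite{Ve} and by Farkas and Verra \cite{FV1}, and a related construction appears in \cite{ILS}. Our new observation for (i) is that a general tetragonal curve has a plane model whose number of nodes is at most its degree. The kernel vectors at the nodes can then be taken as part of a basis, and the matrix can be written down entry by entry. For (ii), the eight singular points of the quadric bundle are not chosen freely. We obtain them from an auxiliary curve of genus four with twelve nodes.

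The rest of this section collects the facts that we use. Section 2 proves (i). In Section 3 we parametrize the auxiliary curves and then prove (ii). The ground field is $\CC$, and our terminology for linear series is that of \cite{ACGH}. If $X$ is an integral nodal curve, $\nu:C\to X$ denotes its normalization and $\Delta\subset C$ the reduced inverse image of the nodes. Thus $\omega_C=\nu^*\omega_X(-\Delta)$, and the sections of a line bundle $L$ on $X$ that vanish at all the nodes form the space $H^0(C,\nu^*L(-\Delta))$. A sheaf is \emph{acyclic} if all its cohomology groups vanish.

\medskip
Let $\FF$ be either $\PP^1\times\PP^1$ or the blow-up $\FF_1$ of $\PP^2$ at a point, and let $\mathcal L$ be a very ample class on $\FF$. We denote by $V_g=V_g(\mathcal L)\subset|\mathcal L|$ the Severi variety of integral curves of geometric genus $g$.

\begin{thm}[{\cite{Ty}, \cite[\S 4.1]{DS}}]\label{severi}
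A non-empty $V_g$ is irreducible of dimension $-K_\FF\cdot\mathcal L+g-1$, and its general member is nodal.
\end{thm}

\begin{rmk}\label{nodes}
In our applications $-K_\FF\cdot\mathcal L\ge 5$. For a nodal $X\in V_g$, the tangent space to $V_g$ is $H^0(C,\omega_C\otimes\nu^*K_\FF^{-1})$. This line bundle is non-special, and it stays non-special when four points are subtracted. We use two standard consequences.
\begin{enumerate}
\item[(i)] The nodes of $X$ can be smoothed independently. That is, the nearby members of $|\mathcal L|$ on which $n$ chosen nodes persist form a smooth germ of codimension $n$, whose general member has no other singular point.
\item[(ii)] Any two nodes of $X$ can be moved independently in $\FF$. So on a general member of $V_g$, no node lies on a given curve and no two nodes lie on one fibre of a ruling.
\end{enumerate}
\end{rmk}

\begin{lem}\label{criterion}
Assume that $\cR^1_{g,k}$ is irreducible, and that the normalizations of the members of $V_g$ form a dense subset of $\cM^1_{g,k}$. Let $\cU$ be a rational variety carrying an algebraic family of pairs $(X_u,\xi_u)$, where $X_u\in V_g$ is nodal and $\xi_u$ is a line bundle on $X_u$ such that $\nu^*\xi_u$ has order two. If $\cU\to V_g$ is dominant, then $\cR^1_{g,k}$ is unirational.
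\end{lem}

\begin{proof}
By simultaneous normalization \cite{Te}, the moduli map is a morphism on the normalization of the irreducible variety $V_g$. Hence every dense subset of $V_g$ has dense image in $\cM^1_{g,k}$. So the map $\cU\dashrightarrow\cR^1_{g,k}$, $u\mapsto(C_u,\nu^*\xi_u)$, becomes dominant after composition with the finite map $\cR^1_{g,k}\to\cM^1_{g,k}$. It is therefore dominant.
\end{proof}

\begin{rmk}\label{irreducible}
$\cR^1_{g,4}$ is irreducible. Indeed, compose a connected \'etale double cover of $C$ with a simply branched cover $C\to\PP^1$ of degree four. The local monodromies of the composite are reflections in roots $\pm e_i\pm e_j$ of type $D_4$. The group they generate is transitive on the eight vectors $\pm e_i$, so it is the whole Weyl group $W(D_4)$. The Hurwitz space of covers of $\PP^1$ with group $W(D_4)$ and a given number of branch points, all with reflections as local monodromy, is irreducible by \cite{BF,Ka}.
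\end{rmk}

\begin{thm}[H.\ Larson \cite{La}]\label{larson}
Let $f:C\to\PP^1$ be a general cover of genus $g$ and degree $k$. For integers $e_1\le\dots\le e_k$ put $u(\vec e)=\sum_{i<j}\max(0,e_j-e_i-1)$. The locus of line bundles $A$ on $C$ with $f_*A\cong\bigoplus\cO(e_i)$ is non-empty of pure dimension $g-u(\vec e)$ if $u(\vec e)\le g$, and it is empty otherwise.
\end{thm}

We finish with two facts about symmetric determinants.

\begin{rmk}\label{adjugate}
Let $M$ be a symmetric $N\times N$ matrix of sections of a line bundle $\mathcal A$ on a smooth surface, whose determinant defines a reduced curve $X$. At a point where $M$ has corank one and kernel vector $v$, the adjugate $\adj M$ is a non-zero multiple of $vv^T$. This has two consequences.
\begin{enumerate}
\item[(i)] Such a point is singular on $X$ if and only if $v^T(dM)v=0$ there.
\item[(ii)] On the part of $X$ where the corank is one, $L=\coker\bigl(M:(\mathcal A^{-1})^{\oplus N}\to\cO^{\oplus N}\bigr)$ is a line bundle. If $s_1,\dots,s_N$ are its generating sections, then $s_is_j\mapsto(\adj M)_{ij}$ defines an isomorphism $L^2\cong\mathcal A^{N-1}$ there.
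\end{enumerate}
\end{rmk}

\begin{lem}[cf.\ \cite{Ca,Be}]\label{dixon}
Let $\Gamma\subset\PP^2$ be an integral curve of degree $N$. Let $\cG$ be a torsion-free sheaf of rank one on $\Gamma$ with $\cG\cong\mathcal Hom(\cG,\omega_\Gamma)$ and $H^0(\cG)=0$. Then there is an exact sequence
$$0\longrightarrow\cO_{\PP^2}(-1)^{\oplus N}\stackrel{M}{\longrightarrow}\cO_{\PP^2}^{\oplus N}\longrightarrow\cG(1)\longrightarrow 0$$
in which $M$ is symmetric and $\det M$ is an equation of $\Gamma$.
\end{lem}

\begin{proof}
By duality $\cG$ is acyclic, so Beilinson's theorem gives such a sequence with $M$ not necessarily symmetric. The cokernel of $M^T$ is $\mathcal Hom(\cG,\omega_\Gamma)(1)\cong\cG(1)$. Hence $PM=M^TP'$ for invertible constant matrices $P,P'$. Transposing, we see that $P'^T$ also induces a map $\coker M\to\coker M^T$. The only endomorphisms of $\cG$ are scalars, so $P'^T=cP$ and $(PM)^T=c\,PM$. Thus $c=\pm1$. The determinant of a skew-symmetric matrix is a square, so $c=1$, and we replace $M$ by $PM$.
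\end{proof}

\section{Unirationality of $\cR^1_{g,4}$}

This section is devoted to the first half of the Main Theorem.

\begin{thm}\label{tetragonal}
$\cR^1_{g,4}$ is unirational for every $g\ge 5$.
\end{thm}

\begin{proof}
Write
$$g=4m+1+\epsilon\quad(m\ge1,\ 0\le\epsilon\le3),\qquad N=2m+5,\qquad n=N-\epsilon .$$
Let $\sigma:\FF_1\to\PP^2$ be the blow-up at a point $o$. We denote by $E$ the exceptional curve, by $H$ the pull-back of a line, and by $F=H-E$ the class of a fibre. We use the same letters for their pull-backs to curves. Put
$$\mathcal L=NH-(N-4)E=4H+(N-4)F .$$
A curve $X\in|\mathcal L|$ has $X\cdot F=4$, $X\cdot H=N$ and
\begin{equation}\label{omega}
\omega_X=\cO_X(2H+2mF),\qquad p_a(X)=3N-9=g+n .
\end{equation}
So a general member of $V_g=V_g(\mathcal L)$ has $n\le N$ nodes.

\medskip\noindent
\textbf{Step 1.} \emph{A general tetragonal curve is the normalization of a member of $V_g$.}

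Let $f:C\to\PP^1$ be a general cover of degree four. Take $\vec e=(e_1,e_2,0,1)$ with $e_1+e_2=-2m-\epsilon$ and $0\le e_2-e_1\le1$. Then $e_2\le-1$ and
$$g-u(\vec e)=g-(4m+2\epsilon-2)=3-\epsilon\ge0 .$$
By Theorem \ref{larson}, the line bundles $A$ of splitting type $\vec e$ form a non-empty family of dimension $3-\epsilon$. They have degree $N$.

Suppose that $p$ is a base point of such an $A$. Then $h^0(A(-p))=3$ and $h^0(A(-p)\otimes f^*\cO(-1))=1$. Hence $A(-p)$ has a splitting type $\vec e\,'=(e_1',e_2',0,1)$ with $e_i'<0$ and $e_1'+e_2'=e_1+e_2-1$. Since $u(\vec e\,')\ge u(\vec e)+2$, the bundles $A$ with a base point form a family of dimension at most $2-\epsilon$. So a general $A$ is base-point-free.

For such an $A$ the map $f^*(\cO\oplus\cO(1))\to A$ is onto. It defines a morphism $C\to\FF_1$ under which $F$ and $H$ pull back to $f^*\cO(1)$ and $A$. The degree of this morphism onto its image divides $\gcd(4,N)=1$. Hence the image belongs to $V_g$.

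\medskip\noindent
\textbf{Step 2.} \emph{For $X$ in a Zariski dense subset of $V_g$, there is a line bundle $\theta$ on $X$ with $\theta^2\cong\omega_X$ and $H^0(\theta)=0$, such that the $n$ nodes of $X$ impose independent conditions on $H^0(\theta(H))$.}

We begin with a rational curve. A map $\PP^1\to\PP^1$ of degree four together with a surjection $\cO\oplus\cO(4)\to\cO(N)$ gives a member of $V_0(\mathcal L)$, as in Step 1. By Theorem \ref{severi} there is then an integral rational curve $X_0\in|\mathcal L|$ with $\delta=3N-9$ nodes. Let $a_i,b_i\in\PP^1$ be the points over the $i$-th node.

The line bundle $\vartheta=\cO_{X_0}(H+mF)$ is a square root of $\omega_{X_0}$, and it pulls back to $\cO_{\PP^1}(\delta-1)$. For $t\in\{\pm1\}^\delta$, multiply the gluing isomorphism of $\vartheta$ at the $i$-th node by $t_i$. This gives another square root $\theta_t$ of $\omega_{X_0}$. Let $r_1,\dots,r_\delta$ be a basis of $H^0(\cO_{\PP^1}(\delta-1))$, and identify the fibres at $a_i$ and $b_i$ by means of $\vartheta$. Then $H^0(\theta_t)=0$ if and only if
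$$\det\bigl(r_j(a_i)-t_i\,r_j(b_i)\bigr)_{1\le i,j\le\delta}\ne0 .$$
This determinant has degree at most one in each $t_i$. Its average over $\{\pm1\}^\delta$ is therefore its constant term, which is a non-zero Vandermonde determinant. So we can choose $\theta=\theta_t$ with $H^0(\theta)=0$.

Now $H^1(\theta)=0$, and hence $H^1(\theta(H))=0$ and $h^0(\theta(H))=N$. A section of $\theta(H)$ vanishing at all the nodes gives a section of $\cO_{\PP^1}(N-1-\delta)$, and $N-1-\delta<0$. Thus the evaluations at the $\delta$ nodes span the dual of $H^0(\theta(H))$. As $n\le N$, we may choose $n$ nodes at which the evaluations are linearly independent.

Keep these $n$ nodes and smooth the others, using Remark \ref{nodes}(i). The resulting curves fill a non-empty Euclidean open subset of $V_g$, which is Zariski dense. The two-torsion bundle $\theta\otimes\vartheta^{-1}$ corresponds to an \'etale double cover of $X_0$, so it extends to the nearby curves. Hence so does $\theta$. The two required properties are open conditions, and Step 2 follows.

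By Remark \ref{nodes}(ii) we may also assume that the nodes of $X$ lie off $E$ and on distinct fibres.

\medskip\noindent
\textbf{Step 3.} \emph{A rational family of matrices.}

Fix a non-degenerate symmetric bilinear form $\langle\ ,\ \rangle$ on $\CC^4$ and homogeneous coordinates for the point $o$. Let $\cU$ be the variety of the following data:
\begin{itemize}
\item points $p_1,\dots,p_n\in\PP^2\setminus\{o\}$, no two of them on a line through $o$;
\item vectors $w_1,\dots,w_N\in\CC^4$, of which the first $n$ are isotropic;
\item a symmetric $N\times N$ matrix $M$ of linear forms on $\PP^2$ such that
\begin{equation}\label{conditions}
M_{ij}(o)=\langle w_i,w_j\rangle\ \text{ for all }i,j,\qquad
M_{ij}(p_i)=0\ \text{ and }\ M_{ii}=0\ \text{ for }i\le n\text{ and all }j .
\end{equation}
\end{itemize}
Given the $p_i$ and the $w_i$, these conditions can be solved entry by entry. For distinct $i,j\le n$ they determine $M_{ij}$ uniquely, since $o,p_i,p_j$ are not collinear. For $i=j\le n$ they are consistent, since $w_i$ is isotropic. They leave one free parameter in $M_{ij}$ if $i\le n<j$, and two if $i,j>n$. Thus $\cU$ is a bundle of affine spaces over an irreducible rational variety, and so it is irreducible and rational.

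Since $M(o)$ has rank at most four, $\det M$ vanishes to order at least $N-4$ at $o$. If $\det M\neq0$, we obtain a curve
$$X_M=\sigma^*\{\det M=0\}-(N-4)E\in|\mathcal L| .$$
It is singular at each $p_i$, because the $i$-th row and column of $M$ vanish at $p_i$ and $M_{ii}=0$. Hence the following conditions define an open subset $\cU^\circ\subset\cU$: the matrix $M(o)$ has rank four, each $M(p_i)$ has corank one, and $X_M$ is an integral curve whose only singularities are nodes at $p_1,\dots,p_n$.

We claim that every curve $X$ from Step 2 equals $X_M$ for some point of $\cU^\circ$. Let $p_1,\dots,p_n$ be its nodes and let $\Gamma=\sigma(X)$. By duality for the finite birational map $X\to\Gamma$, the sheaf $\cG=\sigma_*\theta$ satisfies the hypotheses of Lemma \ref{dixon}. Let $M$ be the resulting symmetric matrix. Its corank at a point is the dimension of the fibre of $\cG$ there. This is $X\cdot E=N-4$ at $o$, and one at each $p_i$.

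The kernel vector $v_i$ of $M(p_i)=M(p_i)^T$ represents the evaluation of $H^0(\theta(H))=\CC^N$ at $p_i$. By Step 2 the $v_i$ are linearly independent. After a congruence we may assume that $v_i$ is the $i$-th coordinate vector. Then the $i$-th row of $M$ vanishes at $p_i$. The linear form $M_{ii}$ also has zero differential at $p_i$ by Remark \ref{adjugate}(i), so $M_{ii}=0$. Finally, $M(o)$ is symmetric of rank four, so it is the Gram matrix of vectors $w_i\in\CC^4$. The first $n$ of them are isotropic. This proves the claim.

In particular $\cU^\circ$ is non-empty and $\cU^\circ\to V_g$ is dominant.

\medskip\noindent
\textbf{Step 4.} \emph{The line bundle of order two.}

Take a point of $\cU^\circ$ and put $X=X_M$. Let $\mathcal K\subset\cO(-F)^{\oplus N}$ be the subsheaf generated by $\cO(-H)^{\oplus N}$ and $\ker M(o)\otimes\cO(-F)$. Then $\mathcal K\cong\cO(-F)^{\oplus(N-4)}\oplus\cO(-H)^{\oplus4}$, and $\sigma^*M$ extends to a map
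$$\widetilde M:\mathcal K\longrightarrow\cO_{\FF_1}^{\oplus N}$$
whose determinant is an equation of $X$. It has corank one at the smooth points of $X$, and also at the nodes by the definition of $\cU^\circ$. So $L=\coker\widetilde M$ is a line bundle on $X$, which varies algebraically over $\cU^\circ$. Since $\mathcal K$ is acyclic,
$$H^0(L)=\CC^N,\qquad H^1(L)=0,\qquad\deg L=N+p_a(X)-1=4N-10 .$$

The entries of $\adj M$ vanish to order at least $N-5$ at $o$. Hence the isomorphism over $X\setminus E$ given by Remark \ref{adjugate}(ii) extends to a non-zero homomorphism
$$L^2\longrightarrow\cO_X\bigl((N-1)H-(N-5)E\bigr)=\cO_X(4H+2mF).$$
Both sides have degree $8N-20$, so this is an isomorphism. Thus $\xi=L(-2H-mF)$ has trivial square. Put $\eta=\nu^*\xi$.

Evaluation at $p_i$ is the $i$-th coordinate on $H^0(L)=\CC^N$. So the sections of $L$ vanishing at all the nodes form a space of dimension $N-n=\epsilon$. By \eqref{omega} this says that
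$$h^0\bigl(C,\omega_C\otimes\eta(-mF)\bigr)=\epsilon=g-1-4m .$$
By Riemann--Roch, the residual bundle $\eta(mF)$ has no non-zero section. Therefore $\eta$ is non-trivial.

All members of $V_g$ have a $g^1_4$ on their normalization. The theorem now follows from Steps 1 and 3, Remark \ref{irreducible} and Lemma \ref{criterion}.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item[(i)] For $g=4m+1$ we have $n=N$, and \eqref{conditions} determines every entry. Take $o$ to be the point at infinity of the $y$-axis, and rescale the $w_i$. We find that the general tetragonal curve of genus $4m+1$ is birational to $\det M(x,y)=0$, where $M$ has size $2m+5$, has zero diagonal, and
$$M_{ij}=(\alpha_i-\alpha_j)(\beta_i-\beta_j)\Bigl(y-y_i-\frac{y_j-y_i}{x_j-x_i}\,(x-x_i)\Bigr)\qquad(i\ne j).$$
Here $\alpha_i,\beta_i,x_i,y_i$ are free parameters. The function $x$ gives the $g^1_4$, and the \'etale double cover is obtained by adjoining the square root of a principal minor of size $2m+4$.
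\item[(ii)] It follows that the Prym varieties of tetragonal curves of genus $g$ form a unirational locus in $\mathcal A_{g-1}$. For $g=5,6$ we recover the known unirationality of $\cR_5$ and $\cR_6$.
\end{enumerate}
\end{rmk}

\section{Unirationality of $\cR_8$ and curves with twelve nodes}

In this section $S=\PP^1\times\PP^1$ and $V_g=V_g(\cO_S(5,5))$. By Theorem \ref{severi},
$$\dim V_8=27,\qquad\dim V_4=23,$$
and the general members have eight and twelve nodes respectively. A general curve of genus eight has no $g^1_4$ and has fourteen pencils $g^1_5$; cf.\ \cite[Ch.\ V]{ACGH}. Since $5$ is prime, any two of them map it birationally onto a member of $V_8$. So Lemma \ref{criterion} applies to $V_8$ and $\cR^1_{8,5}=\cR_8$.

We shall use Beilinson's spectral sequence on $S$. It converges to a given coherent sheaf $\cG$, and its terms are
$$E_1^{-p,q}=\bigoplus_{\substack{a,b\in\{0,1\}\\ a+b=p}}H^q(\cG(-a,-b))\otimes\cO(-a,-b).$$
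Let $Z\subset S$ consist of twelve points lying on no curve of bidegree $(2,3)$ or $(3,2)$. Then $\cI_Z(2,3)$ and $\cI_Z(3,2)$ are acyclic, and we obtain
\begin{equation}\label{resZ}
0\longrightarrow\cO(-1,-1)^{\oplus3}\stackrel{\Phi}{\longrightarrow}\cO^{\oplus4}\longrightarrow\cI_Z(3,3)\longrightarrow0 .
\end{equation}
Conversely, the maximal minors of a $4\times3$ matrix $\Phi$ of $(1,1)$-forms with finite degeneracy scheme $Z$ give a sequence \eqref{resZ}, and then $Z$ lies on no curve of bidegree $(2,3)$ or $(3,2)$. Similarly, if $W\subset S$ consists of four points lying on no curve of bidegree $(1,1)$, we obtain
\begin{equation}\label{resW}
0\longrightarrow\cO(-1,0)^{\oplus2}\oplus\cO(0,-1)^{\oplus2}\longrightarrow\cO^{\oplus5}\longrightarrow\cI_W(2,2)\longrightarrow0 .
\end{equation}

We first show that four of the twelve nodes of a general member of $V_4$ can be marked rationally.

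\begin{prop}\label{twelve}
There is a rational variety $\cB$ carrying a family of nodal curves $D\in V_4$ with four marked nodes $q_1,\dots,q_4$, such that
\begin{enumerate}
\item[(a)] the map $\cB\to V_4$ is dominant;
\item[(b)] the twelve nodes of $D$ lie on no curve of bidegree $(2,3)$ or $(3,2)$;
\item[(c)] the points $q_1,\dots,q_4$ lie on no curve of bidegree $(1,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{A conic attached to $D$.}

Let $Y$ be a general curve of genus four, and let $A_1,A_2$ be general line bundles of degree five on $Y$. They are non-special and define base-point-free pencils, which map $Y$ birationally onto a member $D=\{h=0\}$ of $V_4$. These curves depend on $9+4+4+6=23$ parameters, so $D$ is general in $V_4$. Let $Z$ be its set of nodes. By adjunction,
$$H^0(\cI_Z(2,3))=H^0(\omega_Y\otimes A_1^{-1})=0,\qquad H^0(\cI_Z(3,2))=H^0(\omega_Y\otimes A_2^{-1})=0,$$
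and $H^0(\cI_Z(3,3))=H^0(\omega_Y)$. So we have the resolution \eqref{resZ}. The signed maximal minors $z=(z_1,\dots,z_4)$ of $\Phi$ induce the canonical embedding of $Y$. Let $Q$ denote both the smooth quadric containing the canonical curve and its equation. The $(6,6)$-form $Q(z)$ vanishes on $D$, and hence
\begin{equation}\label{yh}
Q(z)=y\,h
\end{equation}
for a form $y$ of bidegree $(1,1)$. We make three observations.

\smallskip
(1) \emph{The form $y$ is non-zero.} Suppose otherwise. In suitable coordinates $z_1z_4=z_2z_3$. By unique factorization, $z=(a_1b_1,a_1b_2,a_2b_1,a_2b_2)$, where $a_1,a_2$ are coprime of some bidegree $(i,j)$ and $b_1,b_2$ are coprime of bidegree $(3-i,3-j)$. As $Z$ is reduced, it is the disjoint union of the schemes $\{a_1=a_2=0\}$ and $\{b_1=b_2=0\}$. Thus $2ij+2(3-i)(3-j)=12$, that is, $(2i-3)(2j-3)=3$. So one of the two pairs has no common zero, and the other has bidegree $(2,3)$ or $(3,2)$ and vanishes on $Z$. This is a contradiction.

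Let $\gamma=\{y=0\}$. It is a smooth rational curve or a union of two lines meeting at a point.

\smallskip
(2) \emph{The curve $\gamma$ is disjoint from $Z$.} Two distinct points $p,p'\in Y$ lie over a node exactly when $A_i=\cO(p+p'+G_i)$ for effective divisors $G_1,G_2$ of degree three. Hence the pairs consisting of a curve $D$ and one of its nodes form an irreducible variety. If $\gamma$ passed through one node of the general $D$, it would pass through all twelve. This is impossible, since $H^0(\cI_Z(2,3))=0$.

Thus $z$ restricts to a morphism $\gamma\to Q$ of degree six.

\smallskip
(3) \emph{This morphism has bidegree $(3,3)$.} The rulings of $Q$ correspond to the two pencils $g^1_3$ on $Y$. The pairs $(Y,g^1_3)$ form an irreducible family, and therefore so do the pairs consisting of $D$ and a ruling of $Q$. Hence the two degrees are equal for general $D$.

\medskip\noindent
\textbf{Step 2.} \emph{For general $D$, the curve $\gamma$ is smooth and $z$ maps it birationally onto a curve with four nodes.}

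This is an open condition on $D$, so it is enough to find one nearby curve that satisfies it. Choose a one-parameter deformation $\gamma_s=\{y_s=0\}$ of $\gamma$ which is smooth for $s\ne0$. We have $H^1(\gamma,z^*T_Q)=0$, since $T_Q$ is globally generated and $\gamma$ has arithmetic genus zero. So the space of morphisms $\gamma_s\to Q$ is smooth over the $s$-line at $z|_\gamma$. The morphisms $\PP^1\to Q$ of bidegree $(3,3)$ form an irreducible family, whose general member is birational onto a curve with four nodes. We can therefore deform $z|_\gamma$ to morphisms $\zeta_s:\gamma_s\to Q$ that have this property for small $s\ne0$.

By \eqref{resZ} and (2), the kernel of $\cO_\gamma^{\oplus4}\to z^*\cO(1)$ is $\cO_\gamma(-1,-1)^{\oplus3}$. Since $H^1(\cO_\gamma)=0$, the same holds for $\zeta_s$. The entries of the resulting matrix on $\gamma_s$ lift to $(1,1)$-forms on $S$. In this way we obtain a deformation $\Phi_s$ of $\Phi$ whose signed minors $z^{(s)}$ induce $\zeta_s$ on $\gamma_s$. Then
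$$Q(z^{(s)})=y_s\,h_s$$
for a deformation $h_s$ of $h$. The degeneracy scheme $Z_s$ of $\Phi_s$ consists of twelve reduced points off $\gamma_s$, and $Q(z^{(s)})$ vanishes doubly at each of them. So $D_s=\{h_s=0\}$ is singular along $Z_s$. Being close to $D$, it is integral and its only singularities are nodes at these points. The adjoint forms, the quadric and the conic attached to $D_s$ are $z^{(s)}$, $Q$ and $\gamma_s$. This proves Step 2.

\medskip\noindent
\textbf{Step 3.} \emph{A normal form for $\Phi$.}

The four nodes of $z(\gamma)$ are not coplanar, because a plane through them would cut out an adjoint curve of the rational curve $z(\gamma)\subset Q$. Take them as the coordinate points of $\PP^3$. Let $\lambda_a$ be a $(1,1)$-form cutting out on $\gamma$ the two points over the $a$-th node. After rescaling the coordinates,
$$z_a|_\gamma=\prod_{b\ne a}\lambda_b|_\gamma\qquad(1\le a\le4).$$
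The vectors $(c_1\lambda_1,\dots,c_4\lambda_4)$ with $\sum c_a=0$ are syzygies of $z|_\gamma$. They form a space of dimension three, which must be the span of the columns of $\Phi|_\gamma$. Hence the rows of $\Phi$ have the form
\begin{equation}\label{rows}
\Phi_a=\lambda_a\,u_a+y\,\phi_a\qquad(1\le a\le4),
\end{equation}
where $u_a,\phi_a\in\CC^3$ are constant row vectors.

Conversely, let $\cP$ be the affine space of all $(y,\lambda_a,u_a,\phi_a)_{1\le a\le4}$, which has dimension $44$. For a point of $\cP$ with $\gamma=\{y=0\}$ smooth, define $\Phi$ by \eqref{rows} and let $z_a$ be its signed minors. On $\gamma$, each $z_a$ is a constant multiple of $\prod_{b\ne a}\lambda_b$. So the six products $z_az_b|_\gamma$ with $a<b$ lie in the space
$$\lambda_1\lambda_2\lambda_3\lambda_4\cdot H^0(\cO_\gamma(2,2)),$$
of dimension at most five. If they span a space of dimension five, they satisfy a unique linear relation $Q(z)|_\gamma=0$, and \eqref{yh} defines a $(5,5)$-form $h$ up to a scalar. This form is singular at every common zero of the $z_a$ outside $\gamma$.

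Let $\cP^\circ\subset\cP$ be the open subset where $h$ is defined in this way, $\Phi$ degenerates at twelve reduced points off $\gamma$, and $\{h=0\}$ is an integral curve whose only singularities are nodes at these points. The point of $\cP$ obtained above from a general $D$ lies in $\cP^\circ$ and gives back $D$. Indeed, the sextic $z(\gamma)$ lies on a unique quadric, and that quadric passes through the coordinate points. Thus $\cP^\circ\to V_4$ is dominant. Property (b) holds on all of $\cP^\circ$ by \eqref{resZ}.

\medskip\noindent
\textbf{Step 4.} \emph{Marking four nodes.}

Let $\cP'$ be the variety consisting of a point of $\cP$ with all $u_a\ne0$, together with four pairs $(q_j,k_j)\in S\times\PP^2$, subject to the following conditions. The $q_j$ lie off $\{y=0\}$ and on no $(1,1)$-curve, no three of the $k_j$ are collinear, and
$$\Phi(q_j)\,k_j=0\qquad(1\le j\le4).$$

Fix $y$ and the pairs $(q_j,k_j)$; they depend on $20$ free parameters. Represent the $k_j$ by vectors with $\sum k_j=0$. For a single row $\lambda u+y\phi$, put
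$$\mu_j=(\lambda/y)(q_j),\qquad c_j=u\cdot k_j .$$
Then $\mu_1,\dots,\mu_4$ are coordinates for $\lambda$, and $c_2,c_3,c_4$ are coordinates for $u$, with $c_1=-c_2-c_3-c_4$. The conditions on this row are $\phi\cdot k_j=-c_j\mu_j$. They determine $\phi$, and they are solvable exactly when
\begin{equation}\label{bilinear}
c_2(\mu_2-\mu_1)+c_3(\mu_3-\mu_1)+c_4(\mu_4-\mu_1)=0 .
\end{equation}
For $u\ne0$ this is one non-trivial linear condition on $\lambda$. The four rows are chosen independently of each other. Hence $\cP'$ is irreducible and rational, of dimension $20+4\cdot6=44$.

We claim that, at a general point of $\cP'$, the pair $(q_1,k_1)$ is an isolated solution of $\Phi(q)k=0$. A tangent vector to $S\times\PP^2$ at $(q_1,k_1)$ can be written as $(\tau,\alpha k_2+\beta k_3)$ with $\tau\in T_{q_1}S$. The derivative of the row equation $(\lambda/y)(q)\,u\cdot k+\phi\cdot k$ along it is
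$$c_1\,\tau(\lambda/y)-\alpha c_2(\mu_2-\mu_1)-\beta c_3(\mu_3-\mu_1).$$
Suppose that this vanishes for all $(u,\lambda)$ satisfying \eqref{bilinear}. The form in \eqref{bilinear} is irreducible, so the derivative is a constant multiple of it, say with factor $\kappa$. Comparing the coefficients of $c_4$, $c_2$ and $c_3$, we get
$$-\tau(\lambda/y)=\kappa(\mu_4-\mu_1)=(\kappa+\alpha)(\mu_2-\mu_1)=(\kappa+\beta)(\mu_3-\mu_1)$$
for every $\lambda$. This forces $\kappa=\alpha=\beta=0$, and then $\tau=0$. So the differentials of the admissible row equations span the four-dimensional cotangent space. Four general ones are then independent, which proves the claim.

The same holds for the other three pairs. Thus $\cP'\to\cP$ is generically finite, and it is dominant because the dimensions agree. We take $\cB$ to be the inverse image of $\cP^\circ$.
\end{proof}

We can now prove the second half of the Main Theorem. The curves of genus eight will be obtained by smoothing the four marked nodes of $D$ while the other eight stay fixed.

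\begin{thm}\label{eight}
$\cR_8$ is unirational.
\end{thm}

\begin{proof}
Fix a point of $\cB$. Let $D=\{h=0\}$ be the corresponding curve, let $W=\{q_1,\dots,q_4\}$, and let $p_1,\dots,p_8$ be the remaining nodes. Their order plays no role.

\medskip\noindent
\textbf{Step 1.} \emph{A surface in $S\times\PP^4$.}

Put $U=H^0(\cI_W(2,2))$, let $\PP^4$ be the space of lines in $U^*$, and let $T=S\times\PP^4$. The four syzygies in \eqref{resW} are forms
$$\ell_1,\ell_2\in H^0(\cO_T(1,0,1)),\qquad\ell'_1,\ell'_2\in H^0(\cO_T(0,1,1)).$$
We regard them as the rows of a $4\times5$ matrix $\Lambda$ of forms on $S$. It has rank four off $W$ and rank three on $W$. The vector $v$ of its signed maximal minors is a basis of $U$.

The four forms cut out the surface $\Sigma=\PP(\cI_W)\subset T$, which is the blow-up of $S$ along $W$. Its exceptional curves are $E_j=\{q_j\}\times\PP(\ker\Lambda(q_j))$, and $\cO_\Sigma(0,0,1)=\cO(2,2)(-\sum E_j)$. Let $\tilde p_i=(p_i,[v(p_i)])\in\Sigma$.

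By \eqref{resW}, restriction to $\Sigma$ maps $H^0(\cO_T(1,0,1))$ onto the eight-dimensional space $H^0(\cI_W(3,2))$, with kernel $\langle\ell_1,\ell_2\rangle$. By Proposition \ref{twelve}(b), no non-zero element of $H^0(\cI_W(3,2))$ vanishes at all the $p_i$. The same argument applies with the two factors of $S$ exchanged. Therefore:
\begin{equation}\label{interp}
\parbox{0.82\textwidth}{\emph{The points $\tilde p_1,\dots,\tilde p_8$ impose independent conditions on forms of degree $(1,0,1)$ and on forms of degree $(0,1,1)$. The forms vanishing at all of them are $\langle\ell_1,\ell_2\rangle$ and $\langle\ell_1',\ell_2'\rangle$ respectively.}}
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{A five-dimensional space of symmetric matrices.}

We identify $H^0(\cO_T(1,1,2))$ with the space of symmetric $5\times5$ matrices $M$ of $(1,1)$-forms on $S$. The sections of $\cO_\Sigma(1,1,2)$ are the $(5,5)$-forms singular along $W$, and the restriction of $M$ to $\Sigma$ is $v^TMv$. Define
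$$\cE=\bigl\{M\in H^0(\cO_T(1,1,2))\ :\ v^TMv\in\CC h,\ \ M\text{ vanishes doubly at }\tilde p_1,\dots,\tilde p_8\bigr\}.$$
We claim that $\dim\cE=5$ and that $\cE$ contains a matrix with $v^TMv=h$.

The Koszul resolution of $\cO_\Sigma(1,1,2)$ consists of sums of the line bundles $\cO_T(1-a,1-b,2-a-b)$ with $0\le a,b\le2$. None of these has higher cohomology. So restriction to $\Sigma$ is onto in degree $(1,1,2)$, and its kernel consists of the forms
\begin{equation}\label{kernel}
\ell_1r'_1+\ell_2r'_2+\ell'_1r_1+\ell'_2r_2,\qquad r_\alpha\in H^0(\cO_T(1,0,1)),\quad r'_\alpha\in H^0(\cO_T(0,1,1)).
\end{equation}
Choose any $M$ restricting to $h$. Since $h$ is singular at $p_i$, the form $M$ vanishes at $\tilde p_i$ and its differential there is conormal to $\Sigma$. The conormal space has the basis $d\ell_1,d\ell_2,d\ell'_1,d\ell'_2$. In this basis, the differential of \eqref{kernel} has as coordinates the values of $r'_1,r'_2,r_1,r_2$. By \eqref{interp} these values can be prescribed at all eight points. So we can correct $M$ by a form \eqref{kernel} to make it lie in $\cE$.

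By \eqref{interp} again, a form \eqref{kernel} lies in $\cE$ if and only if it is a linear combination of the four products $\ell_\alpha\ell'_\beta$. These are linearly independent, and the claim follows.

As the point of $\cB$ varies, the spaces $\cE$ form a vector bundle of rank five. Its projectivization $\PP(\cE)\to\cB$ is a rational variety.

\medskip\noindent
\textbf{Step 3.} \emph{The determinant has exactly eight nodes.}

For $M\in\cE$ we have $M(p_i)v(p_i)=0$, and $v(p_i)^T(dM)\,v(p_i)=0$ at $p_i$. So $\det M$ is singular at each $p_i$. Let $\cU\subset\PP(\cE)$ be the open subset where $v^TMv\ne0$, each $M(p_i)$ has rank four, and $X_M=\{\det M=0\}$ is an integral curve whose only singularities are nodes at $p_1,\dots,p_8$. We show that $\cU$ is non-empty.

Fix $M\in\cE$ with $v^TMv=h$. For a general $2\times2$ matrix $c$, put
$$J=\begin{pmatrix}0&c\\c^T&0\end{pmatrix},\qquad M_s=\Lambda^TJ\Lambda+sM\in\cE\qquad(s\in\CC).$$
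By the Cauchy--Binet formula, $\adj(\Lambda^TJ\Lambda)=(\det J)\,vv^T$. Hence
\begin{equation}\label{expansion}
s^{-1}\det M_s=(\det J)\,h+s\,h_1+O(s^2)
\end{equation}
for some $(5,5)$-form $h_1$. So $X_{M_s}$ tends to $D$ as $s\to0$. For small $s\ne0$ it is integral and nodal, with at most one node near each node of $D$ and no other. Moreover $M_s(p_i)$ has rank four, because $M_0(p_i)$ does. It remains to see that the nodes $q_j$ are smoothed. By \eqref{expansion} this holds if $h_1(q_j)\ne0$.

The image of $\Lambda(q_j)$ is a hyperplane in $\CC^4$, annihilated by a covector $(a,a')\in\CC^2\oplus\CC^2$. Neither $a$ nor $a'$ is zero. Indeed, $\ell_1,\ell_2$ depend only on the first factor of $S$ and $\ell'_1,\ell'_2$ only on the second, so otherwise $\Lambda$ would drop rank along a line through $q_j$. For general $c$ the covector $(a,a')$ is therefore not isotropic for $J^{-1}$. Equivalently, $J$ is non-degenerate on the hyperplane. Thus $M_0(q_j)$ has rank three and its kernel is $\ker\Lambda(q_j)$.

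It follows that $h_1(q_j)$, the coefficient of $s^2$ in $\det M_s(q_j)$, is a non-zero multiple of the discriminant of the quadratic form $M(q_j)$ restricted to $\ker\Lambda(q_j)$. This binary form cuts out on $E_j$ its intersection with the strict transform of $D$. That intersection consists of two distinct points, since $q_j$ is a node. Hence $h_1(q_j)\ne0$, as required.

\medskip\noindent
\textbf{Step 4.} \emph{The line bundle of order two.}

Take a point of $\cU$ and put $X=X_M\in V_8$. The matrix $M$ has corank one at every point of $X$. By Remark \ref{adjugate}(ii), the sequence
\begin{equation}\label{resL}
0\longrightarrow U^*\otimes\cO_S(-1,-1)\stackrel{M}{\longrightarrow}U\otimes\cO_S\longrightarrow L\longrightarrow0
\end{equation}
defines a line bundle $L$ on $X$ with $L^2\cong\cO_X(4,4)$. Put $\xi=L(-2,-2)$ and $\eta=\nu^*\xi$.

By \eqref{resL} we have $H^0(L)=U$ and $H^0(L(1,0))=H^0(\cO_T(1,0,1))$. Under the second identification, evaluation at $p_i$ becomes evaluation at $\tilde p_i$. Let $A=\nu^*\cO(0,1)$, which has degree five. Since $\omega_X=\cO_X(3,3)$, statement \eqref{interp} gives
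$$h^0(C,\omega_C\otimes\eta\otimes A^{-1})=h^0\bigl(C,\nu^*L(1,0)(-\Delta)\bigr)=2 .$$
By Riemann--Roch, the residual bundle $A\otimes\eta$ has no non-zero section. Therefore $\eta$ is non-trivial.

\medskip\noindent
\textbf{Step 5.} \emph{The map $\cU\to V_8$ is dominant.}

By Proposition \ref{twelve}(a) and Step 2, the triples $(D,W,[M])$ arising from $\cU$ form a family of dimension $23+4=27=\dim V_8$. A given $X$ carries only finitely many line bundles $L$ with $L^2\cong\cO_X(4,4)$. As $V_8$ is irreducible, it suffices to show that the pair $(X,L)$ determines the triple.

Suppose that $(D',W',[M'])$ gives the same pair. An isomorphism $\coker M\cong\coker M'$ lifts to the resolutions \eqref{resL}. So $PM=M'P'$ for constant isomorphisms $P:U\to U'$ and $P':U^*\to U'^*$. Transposing, we see that $P'^T$ induces a map $\coker M'\to\coker M$. Then $P'^TP$ induces an endomorphism of $L$, which is a scalar. Since $H^0(L)=U$, the map $P'^TP$ is itself a scalar. Thus $M'$ is proportional to $PMP^T$.

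The isomorphism $T\cong T'$ over $S$ given by $P$ therefore matches the kernels of $M$ and $M'$ at the nodes of $X$. In other words, it matches the points $\tilde p_i$. By \eqref{interp} these points determine the equations of $\Sigma$, so it matches $\Sigma$ with $\Sigma'$. Hence $W=W'$ and $U=U'$. Now $P$ fixes the point $[v(p)]\in\PP^4$ for every $p\in S\setminus W$. These points sweep out a non-degenerate irreducible surface, so $P$ is a scalar. We conclude that $[M]=[M']$, and then $D=\{v^TMv=0\}=D'$.

The theorem now follows from Lemma \ref{criterion}.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item[(i)] In both constructions the matrix records more than the Prym curve: it also gives a nodal model $X$ and a descent of $\eta$ to $X$. So the proofs say nothing about the rationality of $\cR^1_{g,4}$ or $\cR_8$.
\item[(ii)] Together with Theorem \ref{known}(3), Theorem \ref{eight} shows that $\cR_g$ is unirational for all $g\le8$. We do not know whether $\cR_9$ is unirational.
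\end{enumerate}
\end{rmk}

Table \ref{models} lists the models used in the two proofs.

\begin{table}[ht]
\caption{Symmetric determinantal models ($m\ge1$, $0\le\epsilon\le3$)}\label{models}
\centering
\small
\begin{tabular}{ccccc}
\hline\hline
Moduli space & Surface & Class of the model & Nodes & Size of the matrix\\
\hline
$\cR^1_{4m+1+\epsilon,\,4}$ & $\FF_1$ & $4H+(2m+1)F$ & $2m+5-\epsilon$ & $2m+5$\\
$\cR_8$ & $\PP^1\times\PP^1$ & $(5,5)$ & $8$ & $5$\\
\hline
\end{tabular}
\end{table}

\end{document}
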